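# Decay of Surface Correlations in Aperiodic and Arbitrarily Layered Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the decay of the surface spin-spin correlation $g(l)$ in ferromagnetic Ising models on the triangular and diagonal square lattices with arbitrary layered couplings. We prove two-sided bounds with universal constants and derive from them a formula for the decay exponent in terms of partial sums of the couplings. The critical Rudin-Shapiro model, for which a stretched exponential had been inferred numerically, is shown to decay through plateaus. Its exponent oscillates between 4 and 8 at a disordered surface, and between 2 and 4 at an ordered one, at every strength of the modulation. We extend the analysis to a class of relevant substitutions and exclude stretched exponential decay for every primitive substitution at criticality. For marginal sequences we prove the anisotropic scaling law up to constant factors.

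PACS-numbers: 05.50.+q, 64.60.Ak, 68.35.Rh

## I. Introduction

Layered Ising models have served since the work of McCoy and Wu [1] to test how inhomogeneity changes a critical point. For aperiodic couplings Luck's criterion [2] distinguishes irrelevant, marginal and relevant modulations, according to whether the wandering exponent $\omega$ is negative, zero or positive. The surface magnetisation can be studied in all three cases, because it is given by an explicit series [3].

Surface correlations are harder to obtain. Iglói and Lajkó [4] computed them numerically for diagonally layered models, using the star-triangle recursion of Hilhorst and van Leeuwen [5]. For the marginal period-doubling and paper-folding sequences they found $g(l)\sim l^{-\eta_\parallel}$ with

$$\eta_\parallel=\frac{2\beta_s}{\beta_s+\overline\beta_s},\tag{1}$$

where $\beta_s$ and $\overline\beta_s$ are the magnetisation exponents of the two surfaces. For the relevant Rudin-Shapiro sequence they concluded that the decay is faster than any power.

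The anisotropy exponent $z=\beta_s+\overline\beta_s$ underlying eq. (1) was later derived by exact renormalisation of quantum chains, first for particular sequences [6] and then for general substitutions [7]. For relevant sequences, the surface magnetisation [7,8], averages over the position of the surface [9] and the strong-modulation renormalisation flow [10] have been studied. Chelkak, Hongler and Mahfouf [11] expressed the magnetisation of the square lattice model with arbitrary layers through a Jacobi matrix. We know of no determination of the surface decay exponent for general couplings, or for a fixed relevant sequence.

Here we solve this problem. We introduce two explicit increasing sequences: the partial sums $M_n$ of the series for $m_s^{-2}$, and lengths $\xi_n$ which measure the correlation length along a strip of width $n$. For bounded couplings with $\xi_n\to\infty$, our main result gives

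$$\eta_-:=\liminf_{l\to\infty}\frac{-\ln g(l)}{\ln l}=\liminf_{n\to\infty}\frac{\ln M_n}{\ln\xi_n},\qquad
\eta_+:=\limsup_{l\to\infty}\frac{-\ln g(l)}{\ln l}=\limsup_{n\to\infty}\frac{\ln M_n}{\ln\xi_n}.\tag{2}$$

No self-similarity or scaling hypothesis is needed. Eq. (1) is a special case, while the conclusion of [4] on the Rudin-Shapiro correlations turns out to be incorrect.

Section II represents $g(l)$ by a random walk, and Section III proves the bounds and eq. (2). Aperiodic sequences are treated in Section IV, and Section V is a discussion. Three calculations are placed in the Appendix. We write $f\asymp h$ when $f/h$ lies between two positive constants. These constants, and those denoted $C$, may depend on the model.

## II. Surface Correlations by a Random Walk

We take a semi-infinite triangular lattice with columns $j=0,1,\dots$, column 0 being the free surface. Each spin of column $j\ge1$ is joined to two spins of column $j-1$ by a coupling $K_j>0$. Neighbours within column $j$ interact through $\overline K_j\ge0$. The diagonal square lattice corresponds to $\overline K_j=0$.

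Let $g_N(l)=\langle\sigma_0\sigma_l\rangle$ be the correlation of two surface spins in the free strip of columns $0,\dots,N$. By Griffiths' inequality $g_N(l)$ increases to a limit $g(l)$. We set $m_s^2=\lim_{l\to\infty} g(l)$.

With $S_j=\sinh2K_j$ and $a_j=\exp(4\overline K_j)$ we define

$$c_0=1,\qquad b_j=\frac{c_j}{a_j},\qquad c_{j+1}=\frac{b_j}{S_{j+1}^2},\qquad M_n=\sum_{j=0}^nc_j .\tag{3}$$

Conversely, any sequences with $c_0=1$ and $0<b_j\le c_j$ define a layered model.

We first derive a recursion in momentum space, in the spirit of [1]. For a strip, with $0<\theta<\pi$ and $x=\cos^2(\theta/2)$, put

$$\Phi=1-x+\sin\theta\sum_{l\ge1}g_N(l)\sin l\theta .\tag{4}$$

Appendix A shows that raising the vertical surface coupling by $K$ has the effect

$$\Phi^{-1}-1\ \longrightarrow\ e^{-4K}(\Phi^{-1}-1).\tag{5}$$

Now let $\overline K_0=0$ and sum over the surface spins, as in [5]. A surface spin with neighbours $\sigma,\sigma'$ has conditional mean $\frac12(\sigma+\sigma')\tanh2K_1$. The summation adds a coupling $K$ to column 1, with $e^{4K}=1+S_1^2$. If $g''$ is the surface correlation of the resulting strip, then

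$$g_N(l)=\tfrac14\tanh^22K_1\,[g''(l-1)+2g''(l)+g''(l+1)],\qquad l\ge1 .$$

Since $g''(0)=1$, this says that $\Phi=1-x+x\Phi''\tanh^22K_1$. Let $\Phi_j$ belong to the strip of columns $j,\dots,N$ with its original couplings. Expressing $\Phi''$ through $\Phi_1$ by eq. (5), we get

$$1-\Phi=\frac{x}{1+S_1^2\Phi_1}.\tag{6}$$

We restore $\overline K_0$ by eq. (5), and argue in the same way in every column. Independent spins have $\Phi=1-x$, so $0<\Phi_j<1$ by induction. The functions $U_j=\Phi_j/(1-x)$ satisfy

$$\frac1{U_j}=1-x+\frac{x}{a_j(1+S_{j+1}^2U_{j+1})},\qquad U_{N+1}=0 .\tag{7}$$

The same recursion describes a random walk on a tree. Join the sites $j$ and $j+1$ of the half-line by a conductance $b_j$. Attach to $j$ a dangling site $j'$ by a conductance $c_j-b_j$, omitting it when this vanishes. The walker chooses a bond with probability proportional to its conductance. The reversible weights are

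$$\pi_j=b_{j-1}+c_j,\qquad \pi_{j'}=c_j-b_j,\qquad b_{-1}=0,$$

and the transition operator $P$ is self-adjoint in $\ell^2(\pi)$.

Let $\pi_jG_j$ be the generating function for returns to $j$ without a visit to $j-1$, with weight $x$ per two steps. Decomposing at the first return gives

$$G_j^{-1}=\pi_j-x(c_j-b_j)-xb_j^2G_{j+1}.\tag{8}$$

If the walk is killed at $N+1$, then $G_{N+1}=0$, and the substitution $G_j^{-1}=b_{j-1}+c_j/U_j$ turns eq. (8) into eq. (7). Therefore

$$U_0=G_0=\int\frac{d\mu_N(t)}{1-xt^2},$$

where $\mu_N$ is the spectral measure of the killed walk at site 0. It is symmetric, because a tree is bipartite.

A correlation $w^l$ inserted in eq. (4) gives $\Phi/(1-x)=1/(1-xt^2)$ with $t^2=4w/(1+w)^2$. Uniqueness of Fourier coefficients therefore determines $g_N$. As $N\to\infty$, each moment of $\mu_N$ eventually equals that of the spectral measure $\mu$ of the full walk. Hence

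$$g(l)=\int w(t)^l\,d\mu(t)=\int e^{-\kappa l}\,d\rho(\kappa),\qquad w=e^{-\kappa},\quad |t|=\frac1{\cosh(\kappa/2)},\tag{9}$$

where $\rho$ is the distribution of $\kappa$ under $\mu$. The same formula holds for $g_N$ and $\mu_N$. Related correspondences between Ising chains and walks were found in [6,12].

An eigenvector with $t=1$ is constant, and the total weight of the tree is $2M_\infty$. The atoms at $t=\pm1$ thus give

$$m_s^2=1/M_\infty .\tag{10}$$

This extends the series of [3,4] to the triangular lattice, which was treated numerically in [4].

For an ordered surface we also need the connected correlation. Put $\gamma=a_0(1+S_1^2)$ and define a second layered model by

$$\gamma\tilde b_j=\frac{M_jM_{j+1}}{c_{j+1}},\qquad \gamma(\tilde c_j-\tilde b_j)=\frac{M_j^2(a_j-1)}{c_j}.\tag{11}$$

Appendix B shows that its correlation $\tilde g$ satisfies

$$\gamma\,[g(l)-m_s^2]\ \le\ 4\sum_{i\ge l}(i-l+1)\,\tilde g(i)\ \le\ 4\gamma\,[g(l)-m_s^2].\tag{12}$$

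## III. Bounds for Arbitrary Couplings

We introduce

$$\xi_n^2=\max_{0\le k\le n}M_k\sum_{i=k}^n\frac1{b_i},\qquad T_n=\sum_{i=0}^n\frac{M_i}{b_i}.\tag{13}$$

The first quantity is the Hardy constant, known to control the lowest eigenvalue of strings and birth-death chains [13]. It increases strictly with $n$, and $\xi_0\ge1$. Since $T_n=\sum_jc_j\sum_{i=j}^nb_i^{-1}\le\xi_n^2\sum_jc_j/M_j$, we have

$$\max(n+1,\xi_n^2)\le T_n\le\xi_n^2(1+\ln M_n).\tag{14}$$

**Theorem 1.** *For all couplings $K_j>0$, $\overline K_j\ge0$ and all $l\ge1$,*

$$g(l)\ge\frac{e^{-4l/\xi_n}}{4M_n}\qquad\text{if }\xi_n^2\ge2,\tag{15}$$

$$g(l)\le\frac{3}{M_n^{1-2\delta^2}}+e^{-\delta l/\xi_{n-1}}\qquad\text{if }n\ge1,\ 0<\delta\le\tfrac13 .\tag{16}$$

*If $\xi_n\to\infty$, then*

$$\eta_-=\liminf_{n\to\infty}\frac{\ln M_n}{\ln\xi_n},\qquad\eta_+=\limsup_{n\to\infty}\frac{\ln M_n}{\ln\xi_{n-1}}.\tag{17}$$

For the proof, let $A_k$ consist of the sites $0,\dots,k$ and their dangling sites. Its weight $\pi(A_k)=2M_k-b_k$ lies between $M_k$ and $2M_k$. An eigenvector $\psi$ of a killed walk with eigenvalue $t>0$ has $\psi_{j'}=\psi_j/t$. Summing its eigenvalue equation over $A_k$ gives

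$$b_k(\psi_k-\psi_{k+1})=(1-t)\sum_{v\in A_k}\pi_v\psi_v .\tag{18}$$

Thus $\psi_0\neq0$, since otherwise $\psi$ would vanish identically. We normalise $\psi_0=1$, so that the spectral weight of $t$ is $\|\psi\|^{-2}$.

*Lower bound.* Kill the walk at $n+1$, and let $t_1$ be the largest eigenvalue. Put $R_j=\sum_{i=j}^nb_i^{-1}$. Take the trial function equal to 1 on $A_k$, and to $R_j/R_k$ at $j$ and $j'$ for $k<j\le n$. Its Dirichlet form is $1/R_k$ and its squared norm is at least $M_k$. Optimising over $k$ gives $1-t_1\le\xi_n^{-2}\le\frac12$. The corresponding $\kappa_1$ obeys

$$1+\kappa_1^2/8\le\cosh(\kappa_1/2)=1/t_1\le1+2\xi_n^{-2},$$

so $\kappa_1\le4/\xi_n$.

The leading eigenvector is positive, so $\psi_j$ decreases by eq. (18). Hence $\|\psi\|^2\le2M_n/t_1^2\le8M_n$. Keeping only $\pm t_1$ in eq. (9) for $g_n$, and using $g\ge g_n$, we obtain eq. (15).

*Upper bound.* Fix $0<\kappa\le1/(3\xi_{n-1})$ and $N\ge n$. Consider any eigenvalue $t\ge1/\cosh(\kappa/2)$ of the walk killed at $N+1$. Then

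$$1-t\le\kappa^2/8\le1/(72\,\xi_{n-1}^2).$$

Set $Q_k=\psi_k^{-1}\sum_{v\in A_k}\pi_v\psi_v$ and $d_k=(1-t)Q_k/b_k$. As long as $\psi$ stays positive, eq. (18) gives

$$\psi_{k+1}=(1-d_k)\psi_k,\qquad Q_k=\sum_{j\le k}\Big(\pi_j+\frac{\pi_{j'}}t\Big)+\sum_{i<k}\frac{Q_id_i}{1-d_i}.\tag{19}$$

We claim that $\psi_k>0$ and $Q_k\le6M_k$ for $k\le n$. The first sum in eq. (19) is at most $3M_k$, which settles $k=0$. If the claim holds for all $i<k$, then

$$d_i\le6(1-t)M_i/b_i\le1/12,$$

so $\psi_k>0$. With $M_{-1}=0$ we also have

$$\sum_{i<k}\frac{M_i^2}{b_i}=\sum_{j<k}(M_j^2-M_{j-1}^2)\sum_{i=j}^{k-1}\frac1{b_i}\le\sum_{j<k}2c_j\,\xi_{n-1}^2\le2M_k\,\xi_{n-1}^2 .$$

The second sum in eq. (19) is therefore at most $\frac{12}{11}\cdot36(1-t)\cdot2M_k\xi_{n-1}^2\le\frac{12}{11}M_k$. This proves the claim.

Using $-\ln(1-d_i)\le\frac{12}{11}d_i$, we conclude that $\psi\ge\exp(-\kappa^2T_{n-1})$ throughout $A_n$. Now apply Bessel's inequality to the indicator function of $A_n$, keeping only these eigenvectors:

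$$\mu_N\big([1/\cosh(\kappa/2),1]\big)\,e^{-2\kappa^2T_{n-1}}\,\pi(A_n)^2\le\pi(A_n).$$

This step is a version of the classical Chebyshev-Markov estimate. Adding the negative eigenvalues and letting $N\to\infty$ yields

$$\rho([0,\kappa))\le\frac{2e^{2\kappa^2T_{n-1}}}{M_n},\qquad0<\kappa\le\frac1{3\xi_{n-1}}.\tag{20}$$

By eq. (9), $g(l)\le\rho([0,\kappa))+e^{-\kappa l}$. The choice $\kappa=\delta/\xi_{n-1}$ and eq. (14) prove eq. (16). The choice $\kappa=1/(3\sqrt{T_n})$ gives the variant

$$g(l)\le\frac3{M_n}+\exp\Big(-\frac l{3\sqrt{T_n}}\Big).\tag{21}$$

*Exponents.* Eq. (15) with $l=\lfloor\xi_n\rfloor$ bounds $\eta_-$ from above as in eq. (17). Used for all $\xi_{n-1}<l\le\xi_n$, it does the same for $\eta_+$.

For the reverse inequality on $\eta_-$, apply eq. (16) with the first $n$ such that $\xi_n>l/\ln^2l$. For $\eta_+$, apply it with $l=\lceil\xi_{n-1}\ln^2\xi_{n-1}\rceil$. In both cases the exponential term is smaller than every power of $l$. This gives the reverse inequalities with a factor $1-2\delta^2$, and $\delta\to0$ completes the proof. ∎

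The theorem also describes decay that is not algebraic. Put $I(l)=\inf_n(\ln M_n+l/\xi_n)$, and suppose that some $\xi_n^2\ge2$. For large $l$,

$$\tfrac14e^{-I(4l)}\le g(l)\le4e^{-(1-2\delta)I(\delta^2l)} .\tag{22}$$

The left side is eq. (15), since the finitely many $n$ with $\xi_n^2<2$ do not affect the infimum at large $l$. For the right side, use eq. (16) with the first $n$ for which $\ln M_n\ge(1-\delta)I(\delta^2l)$. Then $\delta l/\xi_{n-1}\ge I(\delta^2l)$ by the definition of $I$. Such an $n$ also exists when $M_\infty<\infty$, because then $\xi_n\to\infty$ and $I\le\ln M_\infty$.

When the sums grow as powers, only constant factors are lost. For $\beta,z>0$,

$$M_n\asymp n^{2\beta},\quad\xi_n^2\asymp T_n\asymp n^{2z}\qquad\Longrightarrow\qquad g(l)\asymp l^{-2\beta/z}.\tag{23}$$

The lower bound is eq. (15) with $\xi_n\asymp l$. For the upper bound, eq. (20) with $n^z\asymp1/\kappa$ gives $\rho([0,\kappa))\le C\kappa^{2\beta/z}$. We insert this in $g(l)=\int_0^\infty le^{-\kappa l}\rho([0,\kappa))\,d\kappa$.

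## IV. Results on Aperiodic Models

From now on we assume

$$c_j\asymp b_j\asymp e^{V_j},\qquad V_0=0,\qquad\sup_j|V_j-V_{j-1}|<\infty .\tag{24}$$

This holds with $V_j=\ln c_j$ whenever the couplings are bounded and $\inf K_j>0$. It implies $\xi_n\asymp\xi_{n-1}$, so eq. (17) becomes eq. (2). If the surface is ordered, then $M_j\asymp1$, and the model of eq. (11) satisfies eq. (24) with $V$ replaced by $-V$.

Define the running maximum of $V$ and its largest fall by

$$H_n=\max_{j\le n}V_j,\qquad D_n=\max_{j\le i\le n}(V_j-V_i).$$

Bounding each sum by its largest term gives

$$C^{-1}e^{H_n}\le M_n\le C(n+1)e^{H_n},\qquad C^{-1}e^{D_n}\le\xi_n^2\le T_n\le C(n+1)^2e^{D_n}.\tag{25}$$

In a substitution model the couplings follow a fixed point $u_1u_2\dots$ of a primitive substitution $\tau$, with leading eigenvalue $\Lambda_1$. Then

$$V_n=\sum_{j\le n}\varphi(u_j),\qquad\varphi(u_j)=-2\ln S_j-4\overline K_{j-1}.$$

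The criticality condition [4] is $V_n/n\to0$. We write $\varphi_k(A)$ for the sum of $\varphi$ over the word $\tau^k(A)$. For the named sequences we follow [4] and take the square lattice with $S_j=Sr^{f_j}$, $f_j\in\{0,1\}$.

### *A. Irrelevant perturbations*

If $V_n$ is bounded, as for the critical Thue-Morse sequence, then $M_n\asymp n$ and $\xi_n^2\asymp T_n\asymp n^2$. Eq. (23) gives $g(l)\asymp1/l$ at any strength of the modulation.

### *B. Relevant perturbations*

*Rudin-Shapiro sequence*

At the critical point $S=r^{-1/2}$ we have $V_n=s_n\ln r$, where $s_n=\sum_{j\le n}(-1)^{f_j}$. The first $4^k$ signs form the word $p_k$, where $p_0=q_0=(+)$ and

$$p_{k+1}=p_k\,q_k\,p_k\,\overline q_k,\qquad q_{k+1}=p_k\,q_k\,\overline p_k\,q_k .\tag{26}$$

A bar reverses all signs.

**Theorem 2.** *Let $r\ne1$ and $L_k=\exp(2^{k-1}|\ln r|)$, so that $L_k=L_{k-1}^2$. There is a constant $C$ such that, for large $k$ and $C8^kL_{k-1}\le l\le L_k$, the critical correlation satisfies*

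$$C^{-1}4^{-k}L_k^{-4}\le g(l)\le CL_k^{-4}\qquad(r>1),\tag{27}$$

$$C^{-1}4^{-k}L_k^{-2}\le g(l)-m_s^2\le C\,64^kL_k^{-2}\qquad(r<1).\tag{28}$$

*Consequently $(\eta_-,\eta_+)=(4,8)$ for $r>1$. For $r<1$ the corresponding exponents of $g-m_s^2$ are $(2,4)$.*

The factors $4^k$, $8^k$ and $64^k$ are only powers of $\ln l$.

We need the extremes of $s_n$, which go back to [14], and its largest falls. Both follow by induction. Put $h=2^k$. We claim that:

- both $p_k$ and $q_k$ have sum $h$;
- the partial sums of $p_k$ lie in $[0,2h-1]$ and attain $2h-1$;
- the partial sums of $q_k$ lie in $[0,h]$.

This is true for $k=0$. If it is true for $k$, the partial sums in the four blocks of eq. (26) lie in

$$\begin{aligned}p_{k+1}:&\quad[0,2h-1],\quad[h,2h],\quad[2h,4h-1],\quad[2h,3h],\\ q_{k+1}:&\quad[0,2h-1],\quad[h,2h],\quad[1,2h],\quad[h,2h].\end{aligned}$$

Both words have sum $2h$, and $4h-1$ is attained in the third block of $p_{k+1}$. The claim follows.

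The first line also shows that no fall within $p_{k+1}$ exceeds $2h-1$. Thus no fall within $p_k$ exceeds $h-1$. A fall of $h-1$ does occur, between the maximum of $p_k$ and its end. Reading off the first three blocks, we then see that no fall within $p_kq_kp_k$ exceeds $h$.

For $r>1$ we have therefore shown:

$$\begin{aligned}n=4^k:&\quad e^{H_n}=L_k^4/r,\quad e^{D_n}=L_k^2/r,\\ n=3\cdot4^{k-1}:&\quad e^{H_n}=L_k^4/r,\quad e^{D_n}\le L_{k-1}^2 .\end{aligned}\tag{29}$$

The maximum is the same at these two depths, while the largest fall has essentially doubled. This produces the plateau.

The first line of eq. (29), with eqs. (15) and (25), gives the lower bound in eq. (27) for all $l\le2L_k$. The second line, with eqs. (21) and (25), gives

$$g(l)\le CL_k^{-4}+\exp\big[-l/(C4^kL_{k-1})\big].$$

Since $\ln L_k\asymp2^k$, the upper bound in eq. (27) follows for all $l\ge l_k:=C_18^kL_{k-1}$, provided $C_1$ is large enough.

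For $r<1$, the ranges above give $s_n\ge2^k$ when $4^k\le n\le4^{k+1}$. Hence $M_\infty<\infty$ and the surface is ordered, as found in [8]. The estimates just proved used only eq. (24), so they apply to $\tilde g$ with $r$ replaced by $1/r$.

If $l\le L_k$, the terms $L_k\le i\le2L_k$ of eq. (12) give the lower bound in eq. (28). If $l\ge l_k$, we split the sum at the points $l_j$ and obtain

$$g(l)-m_s^2\le C\sum_{j\ge k}l_{j+1}^2L_j^{-4}\le C'\,64^kL_k^{-2}.$$

Finally, the correlations are decreasing in $l$, and $\ln l_k\sim\frac12\ln L_k$. The extreme exponents are therefore approached at the two ends of each plateau, and they have the stated values. ∎

*Other relevant substitutions*

Consider a critical substitution model for which $\varphi_k/\Lambda_2^k$ converges to a nonzero vector, with $1<\Lambda_2<\Lambda_1$. A negative dominant eigenvalue is handled by replacing $\tau$ with $\tau^2$. The rescaled fluctuations then have a limit curve of the kind studied by Dumont and Thomas [15]:

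$$v(y)=\lim_{k\to\infty}\Lambda_2^{-k}V_{\lfloor\Lambda_1^ky\rfloor},\qquad v(\Lambda_1y)=\Lambda_2v(y).\tag{30}$$

Let $H(y)$ and $D(y)$ be the maximum and the largest fall of $v$ on $[0,y]$. Appendix C shows that the convergence is locally uniform, that $v$ is continuous, and that $D(y)>0$ for $y>0$.

**Theorem 3.** *For these models*

$$\eta_-=\min_{1\le y\le\Lambda_1}\frac{2H(y)}{D(y)},\qquad\eta_+=\max_{1\le y\le\Lambda_1}\frac{2H(y)}{D(y)}.\tag{31}$$

*If $v$ is positive somewhere, then $0<\eta_-<\eta_+<\infty$, so a single exponent $\eta_\parallel$ does not exist. Otherwise $\eta_-=\eta_+=0$.*

Indeed, for $n=\lfloor\Lambda_1^ky\rfloor$, eq. (25) gives

$$\ln M_n=\Lambda_2^k[H(y)+o(1)],\qquad2\ln\xi_n=\Lambda_2^k[D(y)+o(1)],$$

uniformly for $1\le y\le\Lambda_1$. Thus eq. (31) follows from eq. (2).

If $v\le0$, then $H=0$. Otherwise self-similarity makes $H(y)>0$ for all $y>0$. Let $y_0$ be the first point at which $D$ reaches the value $D(1)$. There $H(y_0)-v(y_0)=D(y_0)>0$, so $H$ is constant near $y_0$, whereas $D(y)<D(y_0)$ for $y<y_0$. The ratio $H/D$ is therefore not constant. It is invariant under $y\to\Lambda_1y$, so $\eta_-<\eta_+$. ∎

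For two-valued couplings $v$ is proportional to $\ln r$. The exponents (31) therefore depend only on whether $r>1$ or $r<1$.

*Absence of stretched exponentials*

A sequence is *linearly recurrent* with integer constant $J$ if each of its words of length $n$ occurs in every segment of length $Jn$. Fixed points of primitive substitutions have this property [16].

**Theorem 4.** *Suppose the increments of $V$ take finitely many values and are linearly recurrent with constant $J$, and that $V_n/n\to0$. Then, at any strength of the modulation,*

$$g(l)-m_s^2\ge l^{-8J^2-2-o(1)}.\tag{32}$$

To prove this, let $W_n$ be the largest sum of at most $n$ consecutive increments. Suppose $W_n>0$, and take a word that attains it. Cut the sequence into blocks of length $Jn$, and choose one copy of the word in each block.

The gaps between successive copies have length below $2Jn$, so their sums take finitely many values. One of these values is at most $-W_n$, for otherwise $V$ would grow linearly. The corresponding word occurs among the first $2J^2n$ increments. Hence $D_{2J^2n}\ge W_n$, which is also true when $W_n=0$.

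For $N\ge2J^2$ and $n=\lfloor N/(2J^2)\rfloor$ it follows that $H_N\le4J^2W_n\le4J^2D_N$. By eq. (25),

$$\ln M_N\le\ln N+8J^2\ln\xi_N+C .$$

Inserting this in eq. (14) shows that $\xi_N\to\infty$ and $\ln N\le(2+o(1))\ln\xi_N$. Eq. (2) now gives $\eta_+\le8J^2+2$, which is the assertion when $m_s=0$. When $m_s>0$, the same argument applies to $\tilde g$, and we keep the first term of the sum in eq. (12). ∎

### *C. Marginal perturbations*

*Primitive substitutions*

Suppose that $\varphi_k$ converges to a vector $\varphi_\infty$, possibly after replacing $\tau$ by a power. The convergence is then exponential, because $\varphi_k$ is generated by powers of a matrix. Following [7], define

$$\mathcal A^\pm_{AB}=\sum_{\tau(A)=pBp'}e^{\pm\varphi_\infty(p)},\tag{33}$$

where $\varphi_\infty(p)$ is the sum over the word $p$. These matrices are primitive. Their leading eigenvalues $\lambda_\pm$ exceed 1, because $\tau(u_1)$ begins with $u_1$ and has further letters. As shown in [7], the two magnetisation exponents are

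$$\beta_s=\frac{\ln\lambda_+}{2\ln\Lambda_1},\qquad\overline\beta_s=\frac{\ln\lambda_-}{2\ln\Lambda_1}.$$

**Theorem 5.** *For these models, on either lattice,*

$$g(l)\asymp l^{-2\beta_s/(\beta_s+\overline\beta_s)}.\tag{34}$$

Let $Y_k^\pm(A)$ be the sum of $e^{\pm\varphi(p)}$ over the proper prefixes $p$ of $\tau^k(A)$, including the empty one. The vector $Y^\pm_{k+1}$ is obtained from $Y^\pm_k$ by the matrix (33), with $\varphi_k$ in place of $\varphi_\infty$. The relative errors in its entries are summable in $k$, so $Y_k^\pm\asymp\lambda_\pm^k$. By monotonicity in $n$,

$$M_n\asymp n^{2\beta_s},\qquad\sum_{i\le n}b_i^{-1}\asymp n^{2\overline\beta_s}.$$

The product of these two sums bounds $T_n$ from above. Taking $k$ to be a small fixed fraction of $n$ in eq. (13) bounds $\xi_n^2$ from below by a constant times the same product. Eq. (23) applies with $z=\beta_s+\overline\beta_s$. ∎

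For the period-doubling sequence, $\tau^2$ gives $\lambda_\pm=(1+r^{2/3})(1+r^{-2/3})$, so $g(l)\asymp1/l$. For the paper-folding sequence, take $A\to AB$, $B\to CB$, $C\to AD$, $D\to CD$, with $f=1$ on $A$ and $B$. Then $\lambda_\pm=1+r^{\mp1}$. These are the exponents observed in [4].

*Fredholm sequence*

This sequence is not primitive, but eq. (23) applies directly. Here $c_j\asymp j^{-2\alpha}$, with $\alpha=\ln r/\ln2$. For $\alpha<1/2$ we have $M_n\asymp n^{1-2\alpha}$ and $\xi_n^2\asymp T_n\asymp n^2$, so $g(l)\asymp l^{-(1-2\alpha)}$. For $\alpha>1/2$ the same calculation gives $\tilde g(l)\asymp l^{-1-2\alpha}$. Eq. (12) then yields $g(l)-m_s^2\asymp l^{-(2\alpha-1)}$.

## V. Discussion

The surface decay exponents of a layered Ising model are fixed by the two sequences $M_n$ and $\xi_n$. For power-law growth, the link between such sums and the spectral measure is familiar from the theory of strings [17]. Theorem 1 needs no regularity of growth, and this makes the relevant sequences accessible.

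It also explains where the analogy between relevant aperiodicity and smooth surface defects [8] fails. For the smooth profile $V_j=Bj^\omega$, with $B>0$ and $0<\omega<1$, one has $\ln M_n\asymp n^\omega$ and $\xi_n\asymp n^{1-\omega}$. Eq. (22) gives $-\ln g(l)\asymp l^\omega$, the stretched exponential known for such defects [5]. A critical recurrent sequence, however, must contain falls comparable to its rises. A fall is a strongly coupled slab, whose correlation length is exponentially large in the size of the fall. The surface sees this slab with a weight that is exponentially small on the same scale, and a power law results.

The numerical evidence in [4] was the growth of a local exponent. Such growth is compatible with Theorem 2. Between two plateaus $\ln l$ increases by only $O(k)$, while $\ln g$ drops by an amount of order $2^k$. The local exponent is thus unbounded, although $-\ln g/\ln l$ stays bounded.

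The use of extreme fluctuations on a logarithmic scale parallels Fisher's treatment of random chains [18]. Oscillations periodic in the double logarithm were found for aperiodic contact processes by strong-modulation renormalisation [19]. The present results are rigorous and hold for arbitrarily weak modulation.

We have not determined the logarithmic factors in eqs. (27) and (28), or the log-periodic amplitude in eq. (34). Substitutions whose fluctuations are governed by complex eigenvalues are covered by Theorems 1 and 4, but we have not evaluated eq. (2) for them.

## Appendix

*A. Proof of eq. (5).* We write $g$ for $g_N$. In a strip the transfer matrix is finite and positive, so truncated correlations decay exponentially, locally uniformly in the couplings. We may therefore differentiate with respect to the vertical surface coupling $K$:

$$\partial_Kg(l)=\sum_k\big[\langle\sigma_0\sigma_l\sigma_k\sigma_{k+1}\rangle-g(l)g(1)\big].$$

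For surface spins $i\le j\le k\le m$ of a planar zero-field Ising model, the Pfaffian identity [20] states that

$$\langle\sigma_i\sigma_j\sigma_k\sigma_m\rangle=g(j-i)g(m-k)-g(k-i)g(m-j)+g(m-i)g(k-j).$$

Put $F(l)=\operatorname{sgn}(l)\,g(|l|)$, with $F(0)=0$. For $l\ge1$, the $k$-th term of the derivative equals

$$F(k)F(l-k-1)-F(k+1)F(l-k),$$

apart from corrections where two spins coincide. These corrections are $g(l+1)$ at each of $k=-1$ and $k=l$, and $g(l-1)$ at each of $k=0$ and $k=l-1$. When $l=1$, the last two merge into a single correction equal to 1. Extending by oddness, we find for every integer $l$

$$\partial_KF(l)=(F*F)(l-1)-(F*F)(l+1)+2F(l-1)+2F(l+1)+\delta_{l,1}-\delta_{l,-1},$$

where $*$ denotes convolution. With $\sum_lF(l)e^{il\theta}=i\Gamma$, this becomes

$$\partial_K\Gamma=2(1-\Gamma^2)\sin\theta+4\Gamma\cos\theta .$$

Since $2\Phi=1-\cos\theta+\Gamma\sin\theta$, we obtain $\partial_K\Phi=4\Phi(1-\Phi)$. Integration gives eq. (5).

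*B. Proof of eq. (12).* In the half-plane, eqs. (7) and (8) hold as identities of power series in $x$. Define $E_j=[1-(1-x)U_j]/x$. Eq. (7) gives

$$E_j^{-1}=a_j(1+S_{j+1}^2)-x(a_j-1)-xa_jS_{j+1}^2E_{j+1}.$$

From eq. (11) and the relation $M_{j-1}/c_j+M_{j+1}/c_{j+1}=M_j(1/c_j+1/c_{j+1})$ we find

$$\gamma\tilde\pi_j=M_j^2a_j(1+S_{j+1}^2)/c_j .$$

In particular $\tilde c_0=1$. Substitution now shows that $\gamma c_jE_j/M_j^2$ solves eq. (8) for the second model. That recursion determines its solution order by order in $x$, so $\tilde G_0=\gamma E_0$.

Comparing coefficients gives equality of the even moments of $\tilde\mu$ and $\gamma(1-t^2)\mu$. Both measures are symmetric, so they coincide. As $1-t^2=(1-w)^2/(1+w)^2$, eq. (9) yields, for $i\ge1$,

$$\gamma\,[g(i-1)-2g(i)+g(i+1)]=\tilde g(i-1)+2\tilde g(i)+\tilde g(i+1).$$

The right side lies between $\tilde g(i-1)$ and $4\tilde g(i-1)$. Multiply by $i-l$ and sum over $i>l$. Since $\sum_{i>l}(i-l)w^{i-1}(1-w)^2=w^l$ for $w<1$, the left side sums to $\gamma[g(l)-m_s^2]$. This is eq. (12).

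*C. The limit curve.* Let $\chi=\lim\varphi_k/\Lambda_2^k$. By the Perron-Frobenius theorem, the rescaled lengths $|\tau^k(A)|/\Lambda_1^k$ have positive limits. Each prefix of $\tau^k(A)$ is a concatenation of words $\tau^i(B)$, with a bounded number of words at each level $i\le k$. Its sum is therefore $O(\Lambda_2^k)$.

Fix $m$, and cut the sequence into the blocks $\tau^{k-m}(u_j)$. A bounded range of $y$ meets a bounded number of them. As $k\to\infty$, their rescaled end points converge, and so do the rescaled values of $V$ at these points. Within a block the rescaled function varies by $O(\Lambda_2^{-m})$. Since $m$ is arbitrary, the functions in eq. (30) converge locally uniformly to a continuous limit. Shifting $k$ by one gives the self-similarity.

Taking $m=0$ shows that every $\chi(A)$ occurs as an increment of $v$. At criticality $\varphi$ has mean zero with respect to the letter frequencies. These frequencies form a Perron eigenvector, so every $\varphi_k$ has mean zero, and hence so does $\chi$. As $\chi\ne0$, some increment is negative. Self-similarity then gives $D(y)>0$ for every $y>0$.
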